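# A Simple Learner for Mealy Machines with Timers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruyère, Garhewal, Pérez, Staquet and Vaandrager proved that Mealy machines with timers can be learned from symbolic queries, at a cost that is factorial in the number of timers and polynomial in the other parameters. We give a short, self-contained proof of this result, based on a different learner. The learner keeps only a set of tests, which it applies up to renaming of timers, and one halving argument bounds the number of tests. For a target with $n$ states and $k$ timers, it returns a machine with at most $n\cdot k!$ states after $O(n\log n+nk\log k)$ equivalence queries. The earlier bound on equivalence queries was factorial in $k$.

## 1 Introduction

Active automata learning builds a state machine model of a system by experimenting with it [1,12]. For systems such as network protocols, the model should also say when things happen. This makes learning harder, because the learner must find out which earlier event is responsible for each timeout.

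Waga [15] learns deterministic timed automata through symbolic queries. Other work replaces clocks by timers, which are set to a constant and count down. Vaandrager et al. [13] treat machines with one timer, and Kogel et al. [10] treat machines with local timers. An unpublished manuscript of Jonsson and Vaandrager [9], which we cite from memory, proposed to learn machines with several timers by approximating a Nerode congruence on an untimed semantics.

The closest work is that of Bruyère et al. [3], on the Mealy machines with timers (MMTs) of [4]. Their main theorem states that an extension $L^{\#}_{\mathrm{MMT}}$ of the $L^{\#}$ algorithm [14] learns MMTs at a cost that is factorial only in the number of timers. Its proof uses functional simulations, matchings between timers, five kinds of apartness, weak co-transitivity, a replay procedure, and generalized MMTs. It then counts the applications of five refinement rules.

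Our contribution is a proof that needs none of these. We keep the class of targets and the queries, and we change the learner. Thus we prove the guarantees of [3, Theorem 1] for a new algorithm, and make no claim about $L^{\#}_{\mathrm{MMT}}$ itself. The proof rests on three observations.

1. If a test is always applied under every renaming of its timers, its results at a word depend only on the state reached, up to renaming. They can serve directly as a state of the hypothesis.
2. A hypothesis has the right timing as soon as its active timers lie between the target's timers that can expire next and the target's active timers.
3. Discovering a state, discovering a timer, and telling two timers apart all split a class of one equivalence relation. By symmetry, this happens only polynomially often.

The explicit bounds also improve. For a target with $n$ states and $k$ timers, the proof in [3] gives $n2^kk!$ states and $n^4k^22^{4k}k!$ equivalence queries. We obtain $n\,k!$ and $O(n\log n+nk\log k)$.

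Several ingredients are adapted from earlier work. Our two refinement rules correspond to Angluin's consistency check [1] and to the discovery of memorable values in register automata [2,5,8]. Closing tests under renaming comes from the nominal learner of Moerman et al. [11]. Measuring progress by states, supports and symmetries is also known in that setting [6,11], where Fujinami [6] obtains polynomially many equivalence queries. We merge these three measures using a spare name and the smaller-half principle familiar from Hopcroft [7]. Our rule for naming timers is the one used in [3] to convert generalized MMTs, and the earliest-deadline argument in Lemma 4 resembles the treatment of ghost timers there. No result of these papers is used in the proof.

## 2 Mealy Machines with Timers

We recall the setting of [3]. Let $I$ and $O$ be non-empty finite sets of inputs and outputs.

**Definition 1.** An *MMT* is a tuple $(X,Q,q_0,\chi,\delta)$, where $X$ is a finite set of timers, $Q$ is a finite set of states containing $q_0$, and $\chi(q)\subseteq X$ is the set of timers *active* in $q$. The partial function $\delta$ gives transitions $q\xrightarrow{a/o,\,u}q'$. The *action* $a$ is an input or a timeout $\mathit{to}[x]$, and $o\in O$. The *update* $u$ is $\bot$ or $x:=c$, which *sets* $x\in X$ to a positive integer $c$. Three conditions hold:

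1. $\chi(q_0)=\emptyset$.
2. Each timer active in $q'$ is active in $q$ or is set by $u$.
3. If $a=\mathit{to}[x]$, then $x\in\chi(q)$ and $u$ sets no timer other than $x$.

A *run* is a possibly empty sequence of consecutive transitions.

### 2.1 Timed Semantics

A configuration consists of a state and a nonnegative real value for each of its active timers. A delay decreases all values by the same amount, and may not make any of them negative. A transition takes no time. It applies its update and preserves the other values of the timers active in its target. A $\mathit{to}[x]$-transition requires $x$ to have value $0$.

A *timed run* starts in $q_0$, alternates delays and transitions, and begins and ends with a delay. A run from $q_0$ is *feasible* if it underlies a timed run. A timer is *enabled* in $q$ if some timed run ends in $q$ with that timer at $0$. An MMT is *complete* if each state has a transition for every input and for the timeout of every timer enabled there.

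### 2.2 Symbolic Semantics

Consider a run from $q_0$ and a timer active at its end. The *cause* of the timer is the pair $(c,j)$ such that it was last set by the $j$-th transition, to the value $c$. We call $j$ the *index* of the cause. Distinct active timers have causes with distinct indices.

The *symbolic word* of the run is its sequence of actions, with each $\mathit{to}[x]$ replaced by $\mathit{to}[p]$, where $p$ is the cause of $x$ just before the timeout. A symbolic word $v$ labels at most one run from the initial state of an MMT $\mathcal N$. If it labels one, feasible or not, we write $\mathrm{Act}_{\mathcal N}(v)$ for the set of causes of the timers active at its end.

Let $L(\mathcal N)$ be the prefix-closed set of symbolic words of feasible runs. Two complete MMTs are *symbolically equivalent* if they have the same language and produce the same outputs on each of its words.

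**Example 1.** Take one input $i$ and one output, which we omit. The states $q_0,q_1,q_2,q_3$ have active timers $\emptyset,\{x\},\{x,y\},\{y\}$. The transitions are
$$q_0\xrightarrow{i,\ x:=2}q_1\xrightarrow{i,\ y:=3}q_2\xrightarrow{\mathit{to}[x]}q_3\xrightarrow{\mathit{to}[y]}q_0,\qquad q_1\xrightarrow{\mathit{to}[x]}q_0,$$
together with $i$-loops without update on $q_2$ and $q_3$. After $ii$, the active causes are $(2,1)$ and $(3,2)$. Only the first can expire next.

### 2.3 Learning framework

As in [3], the target $\mathcal M=(X,Q,q_0,\chi,\delta)$ is *s-learnable*: it is complete and all its runs are feasible. Put $n=|Q|$, $k=|X|$ and $L=L(\mathcal M)$. The learner is not told $n$ or $k$. It may ask three kinds of symbolic queries.

- An *output query* on $v\in L$ returns the outputs of $\mathcal M$ along $v$.
- A *wait query* on $v\in L$ returns $\mathrm{En}(v)=\{p : v\cdot\mathit{to}[p]\in L\}$.
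- An *equivalence query* on a complete MMT $\mathcal H$ returns **yes** if $\mathcal H$ is symbolically equivalent to $\mathcal M$. Otherwise it returns a *counterexample*: a word that lies in exactly one of the two languages, or lies in both and has different outputs.

By completeness, $vi\in L$ for all $v\in L$ and $i\in I$. Outputs and timer constants will only be copied and compared, and we count each as one symbol.

## 3 Learning algorithm

We first state the result. Let $\ell$ be the length of the longest counterexample, and let
$$R=1+n\log_2\bigl(n\,(k+1)!\bigr).$$

**Theorem 1.** *For every s-learnable MMT $\mathcal M$, the learner of Section 3.3 terminates and returns a symbolically equivalent MMT with at most $n\cdot k!$ states and $k$ timers. It asks at most $R$ equivalence queries and*
$$O\bigl((|I|+k)\,R^3\,k!\,(n\,k!+\ell)\bigr)$$
*output and wait queries. Its running time is polynomial in $n$, $|I|$, $\ell$ and $k!$.*

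The rest of this section describes the learner. All lemmas and the theorem are proved in the appendices.

### 3.1 Traces and views

Let $vz\in L$. The *trace* of $z$ after $v$ is obtained by attaching to each letter of $z$ its output, and rewriting each timeout $\mathit{to}[(c,j)]$, at position $r$ of $vz$, as

- the *name* $(c,j)$, if $j\le |v|$;
- the *pointer* $\langle c,r-j\rangle$, otherwise.

A name thus refers to a timer that was already running after $v$. A pointer says how many letters back, within the trace, the timer was set. Let $T(v)$ be the set of traces after $v$, including the empty trace $\varepsilon$. A *renaming* replaces names injectively by other names, which may be causes, timers or positive integers. It leaves pointers unchanged.

For $q\in Q$, define $T(q)$ in the same way from the runs starting in $q$, using the name $x$ for a timeout of a timer $x$ that the run has not yet set. Such a timer is active in $q$. Let $q_v$ be the state reached by $v$, and let $\mathrm{cs}_v$ send each timer of $\chi(q_v)$ to its cause. Since all runs of $\mathcal M$ are feasible,
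$$T(v)=\mathrm{cs}_v\bigl(T(q_v)\bigr).\tag{1}$$

Next we relate the traces after $v$ to those after a one-letter extension $vb\in L$. At most one cause in $\mathrm{Act}_{\mathcal M}(vb)$ has index $|v|+1$. We call it *fresh*. If $t$ is the trace of $z$ after $vb$, write $b\odot t$ for the trace of $bz$ after $v$. It is obtained by putting $b$ and its output in front of $t$, and turning each occurrence of the fresh cause into a pointer to this first letter.

In the other direction, the *tail* of a non-empty trace is obtained by deleting its first letter and replacing all pointers to that letter by one new name. The tail of $b\odot t$ is a renaming of $t$.

The learner maintains a finite set $E$ of traces, called *tests*, with $\varepsilon\in E$. A trace is *tested* if it is a renaming of a member of $E$.

**Definition 2.** The *view* and the *look-ahead* of $v\in L$ are
$$V(v)=\{t\in T(v): t\text{ is tested}\},\qquad A(v)=\{t\in T(v)\setminus\{\varepsilon\}:\text{the tail of }t\text{ is tested}\}.$$
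The set $S(v)$ of causes *seen* at $v$ consists of the names occurring in $V(v)$. The word $v$ is *stable* if every name occurring in $A(v)$ is seen at $v$.

By the description of $\odot$,
$$A(v)=\{\,b\odot t : vb\in L,\ t\in V(vb)\,\}.\tag{2}$$
Hence, if $v$ is stable, every non-fresh cause in $S(vb)$ belongs to $S(v)$. Moreover, taking $t=\varepsilon$ in (2) and using (1), a stable $v$ satisfies
$$\mathrm{En}(v)\subseteq S(v)\subseteq \mathrm{Act}_{\mathcal M}(v).\tag{3}$$

**Example 2.** In Example 1, let $E$ contain $\varepsilon$ and a trace consisting of one name. Then $V(i)=V(ii)=\{\varepsilon,(2,1)\}$. The trace $(2,1)(3,2)$ has a tested tail, so it belongs to $A(ii)$. Since $(3,2)$ is not seen at $ii$, this word is unstable.

**Lemma 1.** *If all tests have length at most $m$, then $V(v)$ has at most $|E|\,k!$ elements and can be computed with at most $|E|\,(m+1)\,k!$ output and wait queries.*

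By (2), a look-ahead is then computed from at most $|I|+k$ views and as many output queries, together with one wait query.

### 3.2 Hypothesis construction

The timers of the hypothesis are positive integers. A *named word* is a pair $(v,\nu)$ with $v\in L$ and $\nu:S(v)\to\{1,\dots,k\}$ injective. Its view is $\nu(V(v))$. If $v$ is stable, its look-ahead is $\nu(A(v))$.

Let $v$ be stable and $vb\in L$, and let $o$ be the last output along $vb$. We define the *successor*
$$(v,\nu)\xrightarrow{a/o,\,u}(vb,\nu')$$
as follows.

- The action $a$ is $b$ if $b$ is an input, and $\mathit{to}[\nu(p)]$ if $b=\mathit{to}[p]$.
- On the non-fresh causes in $S(vb)$, the map $\nu'$ agrees with $\nu$.
- If $S(vb)$ contains no fresh cause, then $u=\bot$.
- If it contains a fresh cause $(c,|v|+1)$, then $\nu'$ gives this cause a name $y$, and $u$ is $y:=c$. For $b=\mathit{to}[p]$ we take $y=\nu(p)$. For an input we take the least positive integer not otherwise used by $\nu'$.

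The map $\nu'$ is injective. Indeed, if $b=\mathit{to}[p]$ and a fresh cause exists, then $\mathcal M$ has just set the expired timer again, so $p\notin\mathrm{Act}_{\mathcal M}(vb)$. The values of $\nu'$ are at most $k$ because $|S(vb)|\le k$. The rule itself does not refer to $k$.

**Lemma 2.** *Two stable named words with the same look-ahead have successors for the same actions. For each such action, they agree on the output, the update, and the view of the successor.*

The states of the hypothesis $\mathcal H$ are views of named words. The timers active in a view are the names occurring in it. Each state has one named word as its *representative*, and the initial state is represented by $(\varepsilon,\emptyset)$.

We process the representatives one by one. If the current one is unstable, we abandon the construction. Otherwise, for each of its successors, we add a transition between the two views with the same action, output and update. If the successor's view is new, the successor becomes its representative.

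When no representative is left to process, we supply the missing timeouts. For each state and each active timer $y$ without a $\mathit{to}[y]$-transition, we add one that leads to the initial state, with an arbitrary output and update $\bot$.

**Lemma 3.** *The construction creates at most $n\cdot k!$ representatives. Unless it is abandoned, it yields a complete MMT with at most $k$ timers.*

### 3.3 Main loop

The learner starts with $E=\{\varepsilon\}$. It has two rules for adding a test when it examines a named word $(v,\nu)$.

- **Unseen timer.** If $v$ is unstable, add a trace of $A(v)$ that contains a cause not seen at $v$.
- **Disagreement.** If $v$ is stable, but the look-ahead of $(v,\nu)$ differs from that of the representative of its view, add a trace that lies in exactly one of these two look-aheads.

The learner works in rounds. Adding a test ends the round, and only $E$ is kept for the next one. A round has three steps.

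1. Construct $\mathcal H$. If a representative is unstable, apply **Unseen timer** to it.
2. Ask an equivalence query on $\mathcal H$. If the answer is **yes**, return $\mathcal H$.
3. Use wait queries to find the longest prefix $w'$ of the counterexample that lies in $L$. Follow successors along $w'$, starting from $(\varepsilon,\emptyset)$. Examine each named word met, including the first and the last, and apply a rule as soon as one is applicable.

Step 3 is well defined. If no rule applies to a named word whose view has a representative, then by Lemma 2 the views of its successors also have representatives.

**Example 3.** In Example 1, the first hypothesis has one state and no timer. On the counterexample $i\cdot\mathit{to}[(2,1)]$, the prefix $i$ is unstable, and the learner adds the test $(2,1)$. The second hypothesis has the states $\{\varepsilon\}$ and $\{\varepsilon,1\}$. On the counterexample $ii\cdot\mathit{to}[(2,1)]\cdot\mathit{to}[(3,2)]$, the learner adds $(2,1)(3,2)$, as found in Example 2. The third hypothesis has the states $\{\varepsilon\}$, $\{\varepsilon,1\}$, $\{\varepsilon,1,1\cdot2\}$ and $\{\varepsilon,2\}$. It is a copy of the target with one extra timeout transition, which no feasible run uses.

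The rules ignore time, whereas the teacher compares only feasible runs. The next lemma connects the two. It is the only part of the proof that deals with delays.

**Lemma 4.** *Let $w\in L$ label a run of an MMT $\mathcal H$. Suppose that every prefix $v$ of $w$, including $w$, satisfies*
$$\mathrm{En}(v)\subseteq\mathrm{Act}_{\mathcal H}(v)\subseteq\mathrm{Act}_{\mathcal M}(v).$$
*Then $w\in L(\mathcal H)$, and $w\cdot\mathit{to}[p]\in L(\mathcal H)$ implies $w\cdot\mathit{to}[p]\in L$.*

Theorem 1 follows from two further facts.

**Lemma 5.** *Step 3 always adds a test.*

**Lemma 6.** *The learner adds at most $R-1$ tests.*

## 4 Future work

The factor $k!$ enters in two places: a test is tried under all renamings, and a state of the target may be copied once for each naming of its timers. We do not know whether the number of output and wait queries can be made polynomial in $k$ as well. We have not implemented the learner. It discards everything except its tests after each round, so an implementation should at least cache answers, and could then be compared with $L^{\#}_{\mathrm{MMT}}$ on the benchmarks of [3].

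## A More details on views and hypotheses

### A.1 Proof of Lemma 1

Fix a test $e$. We find its renamings in $T(v)$ by reading it from left to right. We keep a list of pairs $(z,\rho)$, where $vz\in L$ and $\rho$ injectively assigns causes in $\mathrm{Act}_{\mathcal M}(v)$ to the names read so far. The list starts with $(\varepsilon,\emptyset)$, and each pair is extended according to the next letter of $e$.

- An input is appended to $z$.
- A pointer or an already assigned name determines a timeout. We append it if a wait query on $vz$ allows it, and drop the pair otherwise.
- For a new name, we branch over the causes $p\in\mathrm{En}(vz)$ that have index at most $|v|$ and are not yet used by $\rho$. We assign $p$ to the name and append $\mathit{to}[p]$.

At the end, one output query per pair removes those whose outputs differ from the outputs of $e$. The remaining pairs give exactly the renamings of $e$ in $T(v)$.

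At each stage, $z$ is determined by $\rho$, which is an injection from a fixed set into a set of size at most $k$. So the list never has more than $k!$ entries, and $e$ costs at most $(m+1)\,k!$ queries. ∎

### A.2 Proof of Lemma 2

We read the successors off the look-ahead. Fix an action $a$. Let $D$ be the set of traces in $\nu(A(v))$ that begin with $a$, where $\mathit{to}[y]$ appears as the name $y$. If there is no successor for $a$, then $D$ is empty.

Otherwise there is exactly one, say $(v,\nu)\xrightarrow{a/o,\,u}(vb,\nu')$, with view $W$. By (2), the set $D$ arises from $W$ by putting $a/o$ in front of each trace and, if $u$ is $y:=c$, turning each $y$ of that trace into a pointer with constant $c$ to the new first letter.

Since $\varepsilon\in W$, the set $D$ is non-empty and shows $o$. The update is $\bot$ exactly when no trace of $D$ has a pointer to its first letter. If there are such pointers, they show $c$, and the naming rule determines $y$ from $a$ and the names occurring in $D$ after the first letter. Deleting the first letters, and writing $y$ for these pointers if there are any, recovers $W$. ∎

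### A.3 Proof of Lemma 3

For a named word $(v,\nu)$, extend the partial injection $\nu\circ\mathrm{cs}_v$ to a bijection $\theta:X\to\{1,\dots,k\}$. By (1), we have the following description.

> **(4)** The view of $(v,\nu)$ is the set of tested traces in $\theta(T(q_v))$. If $v$ is stable, the look-ahead of $(v,\nu)$ is the set of non-empty traces in $\theta(T(q_v))$ with a tested tail.

There are $n\cdot k!$ pairs $(q_v,\theta)$ at most, and hence at most that many views.

We check Definition 1. The initial view contains no name, because $\chi(q_0)=\emptyset$. Each name in the view of a successor is either inherited from the representative or set by the update. A timeout concerns a name in the current view, by (3), and its update can set only that name. The extra transitions concern active timers and lead to a state without any.

Finally, each state has exactly one transition for every input and for the timeout of every active timer. So $\mathcal H$ is a complete MMT, with timers among $1,\dots,k$. ∎

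## B More details on counterexamples

### B.1 Proof of Lemma 4

Let $m=|w|$, and let $w_r$ be the prefix of length $r$. A *schedule* of $w$ is a sequence $0\le\tau_1\le\dots\le\tau_{m+1}$, giving the times of the $m$ transitions and the time at which the run ends. The *deadline* of a cause $(c,j)$ is $\tau_j+c$. The value of an active timer is its deadline minus the current time. Therefore a schedule describes a timed run of $\mathcal N\in\{\mathcal M,\mathcal H\}$ exactly when

- **(a)** each letter $\mathit{to}[p]$ occurs at the deadline of $p$, and
- **(b)** for each $r\le m$, no cause in $\mathrm{Act}_{\mathcal N}(w_r)$ has its deadline before $\tau_{r+1}$.

We then call the schedule *valid* in $\mathcal N$. Completeness of $\mathcal M$ gives:

> **(∗)** If a schedule of $v$ is valid in $\mathcal M$ and ends at the deadline of $p\in\mathrm{Act}_{\mathcal M}(v)$, then $p\in\mathrm{En}(v)$.

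We claim that $w$ has the same valid schedules in both machines. A schedule valid in $\mathcal M$ is valid in $\mathcal H$, since $\mathrm{Act}_{\mathcal H}(w_r)\subseteq\mathrm{Act}_{\mathcal M}(w_r)$.

Conversely, take a schedule valid in $\mathcal H$, and suppose that (b) fails in $\mathcal M$, first at $r$. Let $p\in\mathrm{Act}_{\mathcal M}(w_r)$ have the earliest deadline $d$, so that $d<\tau_{r+1}$. We have $d\ge\tau_r$, because either $p$ has index $r$, or $p\in\mathrm{Act}_{\mathcal M}(w_{r-1})$ and (b) holds at $r-1$. Thus $\tau_1,\dots,\tau_r,d$ is a schedule of $w_r$ valid in $\mathcal M$. By (∗), $p\in\mathrm{En}(w_r)\subseteq\mathrm{Act}_{\mathcal H}(w_r)$. This contradicts (b) for $\mathcal H$ and proves the claim.

Since $w\in L$, the claim gives $w\in L(\mathcal H)$. If $w\cdot\mathit{to}[p]\in L(\mathcal H)$, then some schedule of $w$ valid in $\mathcal H$ ends at the deadline of $p\in\mathrm{Act}_{\mathcal H}(w)\subseteq\mathrm{Act}_{\mathcal M}(w)$. That schedule is valid in $\mathcal M$, so $p\in\mathrm{En}(w)$ by (∗). ∎

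### B.2 Proof of Lemma 5

Let $w$ be the counterexample and $w'$ its longest prefix in $L$. Suppose that no rule applies in Step 3. We show by induction that each named word $(v,\nu)$ met there has the following property:

> The word $v$ labels a run of $\mathcal H$ with the same outputs as in $\mathcal M$. This run ends in the view of $(v,\nu)$, and there the timer $\nu(p)$ has cause $p$, for every $p\in S(v)$.

This holds for $(\varepsilon,\emptyset)$. Consider the next step $(v,\nu)\xrightarrow{a/o,\,u}(vb,\nu')$. The named word $(v,\nu)$ has the same look-ahead as the representative of its view. By Lemma 2, $\mathcal H$ has a transition labelled $a/o,u$ between the views of $(v,\nu)$ and $(vb,\nu')$. Its symbolic letter is $b$, because for $b=\mathit{to}[p]$ the timer $\nu(p)$ has cause $p$. The non-fresh causes in $S(vb)$ keep their timers, and $u$ installs the fresh cause if it is seen. This completes the induction.

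Hence $\mathrm{Act}_{\mathcal H}(v)=S(v)$ for every prefix $v$ of $w'$. All these prefixes are stable, so by (3) Lemma 4 applies to $w'$. It gives $w'\in L(\mathcal H)$. The outputs on $w'$ agree, so $w\ne w'$.

Let $b$ be the letter following $w'$ in $w$. Since $w'b\notin L$, this letter is a timeout, and Lemma 4 gives $w'b\notin L(\mathcal H)$. Both languages are prefix-closed, so $w$ lies in neither. This contradicts the fact that $w$ is a counterexample. ∎

## C Termination and complexity

### C.1 Proof of Lemma 6

Let $\Omega$ be the set of pairs $(q,\theta)$ with $q\in Q$ and $\theta:X\to\{1,\dots,k+1\}$ injective. Note the one spare name. We have $|\Omega|=n\,(k+1)!$. Write $(q,\theta)\equiv(q',\theta')$ if $\theta(T(q))$ and $\theta'(T(q'))$ contain the same tested traces. Adding a test can only refine $\equiv$. We show that each rule splits a class.

**Unseen timer.** The added trace is $\mathrm{cs}_v(t)$ for some $t\in T(q_v)$, where $t$ contains a timer $x$ that occurs in no tested trace of $T(q_v)$. Take a bijection $\theta:X\to\{1,\dots,k\}$, and let $\theta'$ agree with $\theta$ except that $\theta'(x)=k+1$. Before the addition, $(q_v,\theta)\equiv(q_v,\theta')$. Afterwards $\theta(t)$ is tested. It lies in $\theta(T(q_v))$, but not in $\theta'(T(q_v))$, since it contains the name $\theta(x)$, which $\theta'$ does not use.

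**Disagreement.** The two named words have the same view, so by (4) their associated pairs are equivalent. The added trace has a tested tail and lies in exactly one of the two look-aheads. By (4) again, it separates the two pairs.

It remains to count the splits. The permutations of $\{1,\dots,k+1\}$ act on $\Omega$ by composition with $\theta$. They preserve $\equiv$, because being tested is invariant under renaming, and they take any injection $\theta$ to any other. So the size of the class of $(q,\theta)$ depends only on $q$. Call it $h(q)$.

No $h(q)$ ever increases. When a class splits, one of its parts has at most half its size, so some $h(q)$ is at least halved. The product $\prod_{q\in Q}h(q)$ starts at $|\Omega|^n$, is at least halved by each new test, and stays at least $1$. Hence at most $n\log_2|\Omega|=R-1$ tests are added. ∎

### C.2 Proof of Theorem 1

Each round is finite by Lemma 3. By Lemma 5, it either adds a test or returns a hypothesis that the teacher has accepted. By Lemma 6, there are at most $R$ rounds, each with at most one equivalence query. Lemma 3 bounds the size of the returned MMT.

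A new test has a tested tail, so it is at most one letter longer than some earlier test. Thus there are at most $R$ tests, each of length at most $R-1$. By Lemma 1 and (2), the view and look-ahead of one word cost $O((|I|+k)\,R^2\,k!)$ queries. A round examines at most $n\,k!$ representatives and $\ell+1$ prefixes of a counterexample. Multiplying by the number of rounds gives the stated query bound.

Representatives have length less than $n\,k!$, so all queried words have length at most $n\,k!+\ell+R$. Apart from its queries, the learner only builds, renames and compares sets of at most $(|I|+k)\,R\,k!$ traces, each of length at most $R$. Its running time is therefore polynomial in $n$, $|I|$, $\ell$ and $k!$. ∎
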